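\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\omega}
\newcommand{\Bd}{\mathcal B}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\Gen}{\operatorname{Gen}}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\begin{document}

\title[The Hausdorff distance between Turing degrees]{Some Questions on the Hausdorff Distance between Turing Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
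We settle several questions about the $\{0,\frac12,1\}$-valued metric on the
Turing degrees introduced by Hirschfeldt, Jockusch and Schupp. We characterize
the dispersive degrees, those at distance $1$ from almost every degree. We
prove that almost every set computes a weakly $1$-generic relative to $A$
exactly when $A$ is neither almost-everywhere dominating nor of DNR degree.
This property turns out to be strictly stronger than dispersiveness, but
equivalent to it for r.e.\ sets, which answers a question of Hirschfeldt,
Jockusch and Schupp and one of Zhao. We also solve the embedding problem:
every $\{0,\frac12,1\}$-valued metric space of size at most $\aleph_1$ embeds
isometrically into the Turing degrees. Finally, the graph of distance
$\frac12$ has diameter $3$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Asymptotic density measures how well one Turing degree can imitate another.
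Write $\underline\rho(C)=\liminf_n|C\cap[0,n)|/n$, and for sets
$A,B\subseteq\N$ put
\begin{align*}
 \Gamma_A(B)&=\inf_{S\leq_TB}\ \sup_{C\leq_TA}\
   \underline\rho(\{n:S(n)=C(n)\}),\\
 H(A,B)&=1-\min\{\Gamma_A(B),\Gamma_B(A)\}.
\end{align*}
Hirschfeldt, Jockusch and Schupp~\cite{HJS} obtained $H$ as a Hausdorff
distance. Adapting Monin's solution of the Gamma question~\cite{Monin}, they
showed that it is a metric on the set $\mathcal D$ of Turing degrees with
values $0$, $\frac12$ and $1$ only. This paper determines which distance is
typical from a given degree, and which countable patterns of distances occur.

\begin{definition}[\cite{HJS,ZhaoAEWG}]
A set $A$ is \emph{dispersive} if $H(A,X)=1$ for almost every $X$, and
\emph{attractive} if $H(A,X)=\frac12$ for almost every $X$. It is \emph{AEWG}
if almost every $X$ computes a \emph{weakly $1$-$A$-generic} set, that is, a
set with an initial segment in every dense $A$-r.e.\ set of binary strings.
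\end{definition}

By the zero-one law, each set is either dispersive or attractive. It is shown
in~\cite{HJS} that $1$-random sets and almost-everywhere dominating (a.e.d.)
sets are attractive, that weakly $2$-generic sets and AEWG sets are
dispersive, and that all low r.e.\ sets and some high ones are AEWG.
Hirschfeldt and Royer~\cite{HR}, as reported in~\cite{ZhaoAEWG}, proved that a
set computing no diagonally non-recursive (DNR) function is attractive if and
only if it is a.e.d. Zhao used this to obtain an attractive $1$-generic
set~\cite{ZhaoGeneric}. He also proved that all low$_2$ r.e.\ sets and some
superhigh ones are AEWG~\cite{ZhaoAEWG}. These results leave open the general
description of both classes. In particular, \cite[Question~9.2]{HJS} asks
whether a dispersive set can fail to be AEWG, and \cite{ZhaoAEWG} asks whether
every r.e.\ set that is not a.e.d.\ is AEWG.

Sections~\ref{sec:attractive} and~\ref{sec:aewg} describe both classes for
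arbitrary $A$. With $K$ denoting prefix-free complexity,
\[
\begin{aligned}
 A\text{ is dispersive}
 &\iff A\text{ is not a.e.d.\ and }
   (\forall S\leq_TA)\ \textstyle\sum_n2^{-K(S\uh2^n\mid n)}=\infty,\\
 A\text{ is AEWG}
 &\iff A\text{ is not a.e.d.\ and computes no DNR function}.
\end{aligned}
\]
Both questions then have affirmative answers (Theorem~\ref{thm:separation} and
Corollary~\ref{cor:re}).

Some of our arguments resemble the method by which Zhao~\cite{ZhaoVariants} treats
density versions of domination and tracing. There a value is repeated
throughout a long block, so that success on a fixed proportion of the block
suffices, and a small trace is recovered by keeping the values that occur
frequently. In Lemma~\ref{lem:spreading} we spread a genericity requirement,
rather than a value, over a block. Random thinning then leaves most of each
block free of conflicts with the others. The frequency argument, with measure
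in place of density, shows that AEWG sets compute no DNR function. A vote of
the same kind eliminates an oracle in Section~\ref{sec:diameter}.

Section~\ref{sec:embedding} concerns the problem, raised in~\cite{HJS}, of
which countable metric spaces embed isometrically into $(\mathcal D,H)$. A
graph-theoretic sufficient condition is given there. We show that the only
restriction is that the distances lie in $\{0,\frac12,1\}$, and that this
remains true for spaces of size $\aleph_1$. The corresponding statement for
size continuum is independent of ZFC.

Section~\ref{sec:diameter} concerns the graph that joins two degrees when
their distance is $\frac12$. Its diameter was shown in~\cite{HJS} to be $3$ or
$4$. We prove that it is $3$.

\subsection{Preliminaries}

Standard facts about randomness and complexity can be found in~\cite{DH}.
Random means Martin-L\"of random, and $\mu$ is the fair-coin measure. A
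function $d$ is \emph{DNR} if there is no $n$ with $\Phi_n(n)\dn=d(n)$. Two
functions are \emph{eventually different} if they agree at only finitely many
arguments. Let
\[
 \Bd=\{f\in\N^\N:(\forall n)\ f(n)<2^{2^n}\}.
\]
We identify the numbers below $2^{2^n}$ with the binary strings of length
$2^n$.

\begin{definition}
We write $B\rhd A$ if some function $g\leq_TB$ agrees infinitely often with
every $A$-recursive member of $\Bd$.
\end{definition}

We use $H$ only through the following relativized form of results of Monin and
Nies~\cite{MN} and Monin~\cite{Monin}.

\begin{theorem}[Hirschfeldt, Jockusch and Schupp~\cite{HJS}]\label{thm:monin}
The function $H$ is a $\{0,\frac12,1\}$-valued metric on $\mathcal D$, and
$H(A,B)=1$ if and only if $A\rhd B$ or $B\rhd A$.
\end{theorem}

A function \emph{escapes} $A$ if no $A$-recursive function dominates it. The
set $A$ is \emph{a.e.d.} if the class of sets computing a function that
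escapes $A$ is null~\cite{DS}. We need three known facts: $\emptyset'$ is
a.e.d.\ (Kurtz; see~\cite{DS}), every a.e.d.\ set is high~\cite{Simpson}, and
every a.e.d.\ set is attractive~\cite{HJS}.

\begin{lemma}\label{lem:basic}
Let $A\subseteq\N$.
\begin{enumerate}
\item If $X$ is $A$-random, then $X\nleq_TA$ and $A\rhd X$ fails. Hence $A$ is
dispersive if and only if $X\rhd A$ for almost every $X$.
\item If $A$ is not a.e.d., then almost every set computes a nondecreasing
function that escapes $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $f^X(n)=X\uh[2^n,2^{n+1})$, so that $f^X\in\Bd$. For each
$g\leq_TA$, the classes $\{Z:f^Z(n)=g(n)\}$ have measure at most $2^{-2^n}$
and form a Solovay test relative to $A$. Thus $f^X$ is eventually different
from $g$. The last assertion of (i) follows from Theorem~\ref{thm:monin}. For
(ii), apply the zero-one law and replace an escaping function $h$ by
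$n\mapsto\max_{k\leq n}h(k)$.
\end{proof}

\section{The attractive degrees}\label{sec:attractive}

Let $U$ be the universal prefix-free machine defining $K(y\mid n)$. Let
$K_s(y\mid n)$ be the least length, if there is one, of a string $p$ such that
$|p|\leq s$ and $U(p,n)=y$ within $s$ steps. Otherwise put
$K_s(y\mid n)=\infty$.

To guess the values of an $A$-recursive function, we run $U$ on random
programs and use an escaping function as a clock. This use of a clock is
familiar from Kjos-Hanssen, Merkle and Stephan~\cite{KHMS}.

\begin{theorem}\label{thm:dispersive}
For every set $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is dispersive.
\item $A$ is not a.e.d., and $\sum_n2^{-K(f(n)\mid n)}=\infty$ for every
$A$-recursive $f\in\Bd$.
\item $A$ is not a.e.d., and $\sum_n2^{-K(S\uh2^n\mid n)}=\infty$ for every
set $S\leq_TA$.
\end{enumerate}
\end{theorem}

\begin{proof}
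(ii)$\Leftrightarrow$(iii). Given $S$, the function $n\mapsto S\uh2^n$ belongs
to $\Bd$. Given $f\in\Bd$, define $S\leq_Tf$ by $S(0)=0$ and
$S\uh[2^n,2^{n+1})=f(n)$. Then
$K(f(n)\mid n)\leq K(S\uh2^{n+1}\mid n+1)+O(1)$.

(i)$\Rightarrow$(ii). Since a.e.d.\ sets are attractive, $A$ is not a.e.d.
Suppose that the series converges for some $A$-recursive $f\in\Bd$. By the
conditional coding theorem, each Turing functional $\Phi$ has a constant $c$
such that
\[
 \mu(\{X:\Phi^X(n)\dn=y\})\leq c\,2^{-K(y\mid n)}
\]
for all $n$ and $y$. By the Borel--Cantelli lemma, for almost every $X$ the
equality $\Phi^X(n)\dn=f(n)$ holds only finitely often. There are countably
many functionals, so $X\rhd A$ fails for almost every $X$. This contradicts
Lemma~\ref{lem:basic}(i).

(ii)$\Rightarrow$(i). Let $h$ be a nondecreasing function that escapes $A$. By
Lemma~\ref{lem:basic} and Fubini's theorem, it suffices to show that
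$h\oplus Z\rhd A$ for almost every $Z$. Split $Z$ into columns $Z^{[n]}$. Put
$g^Z(n)=y$ if $U(p,n)=y$ within $h(n)$ steps for some initial segment $p$ of
$Z^{[n]}$ of length at most $h(n)$. If there is no such computation, put
$g^Z(n)=0$. Then $g^Z\leq_Th\oplus Z$. The values $g^Z(n)$ are independent,
and $g^Z(n)=y$ with probability at least $2^{-K_{h(n)}(y\mid n)}$.

Fix an $A$-recursive $f\in\Bd$. By (ii), the function
\[
 t(k)=\min\Bigl\{s:\sum_{k\leq n\leq s}2^{-K_s(f(n)\mid n)}\geq1\Bigr\}
\]
is total and $A$-recursive. Hence $h(k)>t(k)$ for infinitely many $k$. For
each such $k$, monotonicity of $h$ gives
$\sum_{n\geq k}2^{-K_{h(n)}(f(n)\mid n)}\geq1$, so this series diverges. By
the second Borel--Cantelli lemma, $g^Z$ almost surely agrees with $f$
infinitely often. There are only countably many $f$ to consider, so
$h\oplus Z\rhd A$ almost surely.
\end{proof}

The first part of the next corollary extends the theorem of Hirschfeldt and
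Royer. The second extends the attractiveness of random sets to sets of very
low complexity.

\begin{corollary}\label{cor:bounded}
Let $A\subseteq\N$.
\begin{enumerate}
\item If $A$ computes no DNR function in $\Bd$, then $A$ is attractive if and
only if it is a.e.d.
\item If $\varepsilon>0$ and
$K(A\uh n\mid n)\geq(1+\varepsilon)\log_2\log_2n$ for all sufficiently large
$n$, then $A$ is attractive.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), every $A$-recursive $f\in\Bd$ satisfies $f(n)=\Phi_n(n)$ infinitely
often, since otherwise a finite modification of $f$ would be a DNR function in
$\Bd$. At these arguments $K(f(n)\mid n)=O(1)$, so the series in
Theorem~\ref{thm:dispersive}(ii) diverges. In (ii), we have
$2^{-K(A\uh2^n\mid n)}=O(n^{-1-\varepsilon})$.
\end{proof}

\section{Weak genericity and DNR degrees}\label{sec:aewg}

Call a function \emph{$A$-matching} if it agrees infinitely often with every
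$A$-recursive function, bounded or not. The clock argument of~\cite{KHMS}
supplies such functions.

\begin{lemma}\label{lem:matching}
If $A$ computes no DNR function, then every nondecreasing function $h$ that
escapes $A$ computes an $A$-matching function.
\end{lemma}

\begin{proof}
Put $g(n)=\Phi_n(n)$ if this computation halts within $h(n)$ steps, and
$g(n)=0$ otherwise. Let $f\leq_TA$. No finite modification of $f$ is DNR, so
$f(n)=\Phi_n(n)$ infinitely often. Let $t(k)$ be the least $s$ such that
$\Phi_n(n)[s]\dn=f(n)$ for some $n\in[k,s]$. Then $t\leq_TA$, so $h(k)>t(k)$
for infinitely many $k$. For each such $k$ there is $n\geq k$ with
$g(n)=f(n)$.
\end{proof}

The main step is to pass from a matching function to a generic set. A matching
function proposes finite extensions, infinitely many of which are correct.
However, one long incorrect proposal can occupy the positions needed by many
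correct ones. In set theory the obstacle is real: an infinitely often equal
real can be added without adding a Cohen real~\cite{Zapletal}.

We spread each requirement over a block of disjoint intervals. Lists of
alternatives also occur in Bartoszy\'nski's combinatorial treatment of
category~\cite{Bart}. Here we choose among the alternatives at random. Each
individual interval is unlikely to be chosen, so it rarely obstructs another
block. Each block is nevertheless long enough that one of its intervals is
likely to succeed.

\begin{lemma}\label{lem:spreading}
If $g$ is $A$-matching, then $g\oplus Z$ computes a weakly $1$-$A$-generic set
for almost every $Z$.
\end{lemma}

\begin{proof}
A \emph{piece} is a pair $(a,\tau)$, where $a\in\N$ and $\tau$ is a nonempty
binary string. It \emph{starts} at $a$ and \emph{covers} the numbers in
$[a,a+|\tau|)$. An \emph{$n$-block} is a list of $4^n$ pieces that cover
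pairwise disjoint subintervals of $[n,\infty)$. Let $L_n$ be the $n$-block
coded by $g(n)$, or the empty list if $g(n)$ does not code an $n$-block.
Pieces from different lists are regarded as different.

Use separate bits of $Z$ to \emph{mark} each piece of $L_n$ with probability
$2^{-n}$, so that all marks are independent. A marked piece is \emph{accepted}
if no other marked piece covers its starting point. If two intervals
intersect, then one contains the starting point of the other. Thus the
accepted pieces cover disjoint intervals. Define $G$ by copying $\tau$ onto
$[a,a+|\tau|)$ for every accepted piece $(a,\tau)$, and putting $G(x)=0$
elsewhere. The value $G(x)$ depends only on the pieces starting at or before
$x$ and their marks. These pieces belong to $L_0,\ldots,L_x$, so
$G\leq_Tg\oplus Z$.

We estimate the probability that a nonempty list $L_n$ has no accepted piece.
Put
\[
 \varepsilon_n=\sum\{2^{-m}:\text{some piece of $L_m$ covers a number }\geq n\}.
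\]
Each list covers a finite set, so $\varepsilon_n\to0$. Call a piece of $L_n$
\emph{free} if no marked piece from another list covers its starting point.
Each list has at most one piece covering that point. Hence a given piece of
$L_n$ fails to be free with probability at most $\varepsilon_n$. By Markov's
inequality, the probability that fewer than half of the pieces of $L_n$ are
free is at most $2\varepsilon_n$. The set of free pieces is independent of the
marks on $L_n$, and every marked free piece is accepted. Consequently,
\begin{equation}\label{eq:accept}
 \mu(\{Z:\text{no piece of $L_n$ is accepted}\})
 \leq2\varepsilon_n+(1-2^{-n})^{4^n/2},
\end{equation}
and the right-hand side tends to $0$.

Now fix a dense $A$-r.e.\ set $W$. Given $a$, we can find $A$-recursively a
nonempty string $\tau_a$ such that $\sigma\tau_a$ has an initial segment in
$W$ for every $\sigma$ of length $a$. To do so, treat these strings $\sigma$
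in turn, lengthening $\tau_a$ each time. Let $f(n)$ code the $n$-block
\[
 (a_j,\tau_{a_j})_{j<4^n},\qquad a_0=n,\quad a_{j+1}=a_j+|\tau_{a_j}|.
\]
Then $f\leq_TA$, so $g(n)=f(n)$ for infinitely many $n$. For such an $n$,
acceptance of any piece of $L_n$ ensures that $G$ has an initial segment in
$W$. By \eqref{eq:accept}, this holds of $G$ almost surely. There are
countably many sets $W$, so $G$ is almost surely weakly $1$-$A$-generic.
\end{proof}

\begin{theorem}\label{thm:aewg}
For every set $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is AEWG.
\item Almost every set computes an $A$-matching function.
\item $A$ is not a.e.d.\ and computes no DNR function.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(ii) follows from Lemmas~\ref{lem:basic}(ii)
and~\ref{lem:matching}, and (ii)$\Rightarrow$(i) follows from
Lemma~\ref{lem:spreading} and Fubini's theorem.

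(i)$\Rightarrow$(ii). A weakly $1$-$A$-generic set is infinite, so it has the
form $0^{g(0)}10^{g(1)}1\cdots$. For $f\leq_TA$ and $N\in\N$, the strings
$0^{k_0}1\cdots0^{k_n}1$ with $n\geq N$ and $k_n=f(n)$ form a dense
$A$-recursive set. Hence $g$ is $A$-matching.

(ii)$\Rightarrow$(iii). An $A$-matching function escapes $A$, so $A$ is not
a.e.d. Suppose that $d\leq_TA$ is DNR, and fix a functional $\Phi$. The sets
\[
 V_n=\bigl\{y:\mu(\{X:\Phi^X(n)\dn=y\})>2^{-n}\bigr\}
\]
are uniformly r.e., and $|V_n|<2^n$. For $j<2^n$, effectively find an index
$e=e(n,j)$ such that $\Phi_e(e)$ is the $j$th entry of the sequence coded by
the $j$th number enumerated into $V_n$, if these exist. Here we count from $0$.
Let $f(n)$ code the sequence $(d(e(n,j)))_{j<2^n}$. Then $f\leq_TA$ and
$f(n)\notin V_n$ for all $n$. By the Borel--Cantelli lemma, the class of $X$
for which $\Phi^X$ agrees with $f$ infinitely often is null. Thus $\Phi^X$ is
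$A$-matching only on a null class. Taking the union over all $\Phi$
contradicts (ii).
\end{proof}

This answers the question of Zhao~\cite{ZhaoAEWG}.

\begin{corollary}\label{cor:re}
An r.e.\ set is AEWG if and only if it is dispersive, if and only if it is not
a.e.d.
\end{corollary}

\begin{proof}
AEWG sets are dispersive, and dispersive sets are not a.e.d. An r.e.\ set that
is not a.e.d.\ is incomplete, so it computes no DNR function by Arslanov's
completeness criterion. It is therefore AEWG by Theorem~\ref{thm:aewg}.
\end{proof}

To separate the two properties in general, we use the construction of
Ambos-Spies, Kjos-Hanssen, Lempp and Slaman~\cite{AKLS} of a DNR function that
computes no recursively bounded one. We follow the bushy tree method as
presented by Khan and Miller~\cite{KM}, and add requirements that prevent
highness.

For $k\geq1$, a set $C\subseteq\N^{<\N}$ is \emph{$k$-big above $\sigma$} if
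there is a finite tree with root $\sigma$ whose leaves lie in $C$ and whose
other nodes each have at least $k$ immediate successors. Otherwise $C$ is
\emph{$k$-small above $\sigma$}. We use two standard facts from~\cite{KM}.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $B$ is $k$-small and $C$ is $l$-small above $\sigma$, then $B\cup C$
is $(k+l)$-small above $\sigma$.
\item If $B$ is $k$-small and $C$ is $k$-big above $\sigma$, then $B$ is
$k$-small above some $\tau\in C$ extending $\sigma$.
\end{enumerate}

\begin{theorem}\label{thm:separation}
There is a dispersive set that is not AEWG.
\end{theorem}

\begin{proof}
We build a DNR function $d$ that is not high and computes no DNR function in
$\Bd$. A set of the same degree is not a.e.d., so it is dispersive by
Corollary~\ref{cor:bounded}(i). It is not AEWG by Theorem~\ref{thm:aewg}.

A condition is a pair $(\sigma,B)$ such that $B\subseteq\N^{<\N}$ is r.e.,
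closed under extensions, and $k$-small above $\sigma$ for some $k$. We extend
a condition by lengthening $\sigma$ and enlarging $B$. Start with the empty
string and the set
\[
 \{\tau:(\exists n<|\tau|)\ \Phi_n(n)\dn=\tau(n)\},
\]
which is $2$-small above it. Let $d$ be the union of the strings in a
sufficiently generic descending sequence of conditions. By (b), these strings
become arbitrarily long. If $(\sigma,B)$ is in the sequence, then $d$ has no
initial segment in $B$. In particular, $d$ is DNR. Fix a functional $\Phi$ and
a condition $(\sigma,B)$, with $B$ being $k$-small above $\sigma$.

We first force that $\Phi^d$ is not a DNR function in $\Bd$. Put
$C_{n,y}=\{\tau:\Phi^\tau(n)\dn=y\}$. By the recursion theorem, there is an
$n$ such that $\Phi_n(n)$ searches for a $y<2^{2^n}$ for which $C_{n,y}$ is
$k$-big above $\sigma$, and outputs the first one found. If the search
succeeds, then (b) gives an extension forcing $\Phi^d(n)=\Phi_n(n)$.
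Otherwise, by (a), we may add all the sets $C_{n,y}$ with $y<2^{2^n}$ to $B$.
This forces $\Phi^d\notin\Bd$.

We next force that $\Phi^d$ does not dominate all recursive functions. Put
$C_n=\{\tau:\Phi^\tau(n)\dn\}$. If $(\tau,B\cup C_n)$ is a condition for some
$n$ and some $\tau\succeq\sigma$, then it forces $\Phi^d$ to be partial.
Suppose that there is no such condition. By (a), for all $\tau\succeq\sigma$,
$l\geq1$ and $n$, at least one of $B$ and $C_n$ is $l$-big above $\tau$.
Define a recursive function $p$ as follows. On input $n$, for each such pair
$(\tau,l)$ with code at most $n$, search for a tree witnessing one of the two
alternatives. Let $p(n)$ exceed $\Phi^\nu(n)$ for every leaf $\nu$ of every
tree found for the second alternative.

Let $(\tau,B')$ be any extension of $(\sigma,B)$, with $B'$ being $l$-small
above $\tau$. Since $B\subseteq B'$, for all sufficiently large $n$ the tree
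found for $(\tau,l)$ witnesses the second alternative. By (b), it has a leaf
$\nu$ such that $(\nu,B')$ is a condition, and this condition forces
$\Phi^d(n)<p(n)$. By genericity, $(\sigma,B)$ forces that this inequality
holds infinitely often. Martin's domination theorem now shows that $d$ is not
high.
\end{proof}

\section{The universality of the Hausdorff distance}\label{sec:embedding}

Mutually generic sets are at distance $1$, and mutually random sets are at
distance $\frac12$. As discussed in~\cite{HJS}, Mycielski's theorem provides
perfect families of either kind. We show that the two behaviors can be
combined according to any $G_\delta$ relation.

\begin{theorem}\label{thm:gdelta}
Let $E\subseteq2^\N\times2^\N$ be $G_\delta$. There are sets
$(A_x)_{x\in2^\N}$ such that the following hold whenever $x\neq y$.
\begin{enumerate}
\item If $(x,y)\in E$, then $A_x\rhd A_y$.
\item If $(x,y)\notin E$, then $A_y$ computes a member of $\Bd$ that is
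eventually different from every $A_x$-recursive function. In particular,
$A_y\nleq_TA_x$ and $A_x\rhd A_y$ fails.
\end{enumerate}
\end{theorem}

Each $A_x$ will code two functions $R_x,G_x\in\Bd$. The function $G_x$ is
responsible for agreements, and $R_x$ for eventual differences. To create an
agreement, we copy one value computed from $A_y$ into a distant position of
$G_x$. Early computations from $A_x$ are unaffected. Later ones are unlikely
to agree with any third function $R_z$, since the copied value is independent
of $R_z$. We then fix the copied value, which restores independence for the
next step.

\begin{proof}
Give the compact space $\Bd$ the product of the uniform measures, and put
$\eta_M=\sum_{m\geq M}2^{-2^m}$. The letters $\sigma,\tau$ denote initial
segments of members of $\Bd$, and $[\sigma]$ is the set of members of $\Bd$
extending $\sigma$. For $R\in\Bd$, say that $\sigma$ \emph{decides $(e,m)$
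over $R$} if either $\Phi_e^{R,\sigma}(m)\dn$, or $\Phi_e^{R,\tau}(m)\up$ for
all $\tau\succeq\sigma$. Call $G\in\Bd$ \emph{$R$-generic} if every pair is
decided over $R$ by an initial segment of $G$. For each $\sigma$, the usual
finite extension construction gives a Borel map $R\mapsto\Gen(R,\sigma)$ whose
value is an $R$-generic member of $[\sigma]$.

Let $V$ be a finite set of vertices. A \emph{promise from $u$ to $v$} is a
tuple $(u,v,e,M)$, where $u,v\in V$ are distinct. A family of points
$(R_w,G_w)_{w\in V}$ of $\Bd\times\Bd$ \emph{keeps} this promise if
\[
 \neg(\exists m\geq M)\ \Phi_e^{R_u,G_u}(m)\dn=R_v(m).
\]
This is a closed property of $(R_u,G_u,R_v)$. A \emph{condition on $V$}
consists of finitely many promises and, for each $v\in V$, a closed set
$Q_v\subseteq\Bd$, a string $\sigma_v$, and a Borel map
$F_v\colon Q_v\to[\sigma_v]$ such that $F_v(R)$ is always $R$-generic. We
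require that
\[
 P=\Bigl\{(R_v)_{v\in V}\in\prod_{v\in V}Q_v:
 (R_v,F_v(R_v))_{v\in V}\text{ keeps every promise}\Bigr\}
\]
have positive measure in $\Bd^V$. The \emph{box} of $v$ is
$Q_v\times[\sigma_v]$. Discarding promises preserves this requirement, as do
the following three operations.

\emph{Shrinking.} Suppose that $Q'_v\subseteq Q_v$ are Borel, that
$P\cap\prod_vQ'_v$ has positive measure, and that each $Q'_v$ is partitioned
into countably many Borel parts. By countable additivity and inner regularity,
we may replace each $Q_v$ by a suitable closed subset of one of these parts.
We may then lengthen $\sigma_v$ to any common initial segment of the remaining
values of $F_v$.

\emph{Promising.} Given $u\neq v$ and $e$, we may add $(u,v,e,M)$ for any
sufficiently large $M$. Indeed, by Fubini's theorem, the tuples that break
this promise have measure at most $\eta_M$, and $\eta_M\to0$.

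\emph{Splitting.} We may replace a vertex $v$ by two copies with the same
data, duplicating each promise that mentions $v$. To see this, let $p(z)$ be
the measure of the section of $P$ obtained by fixing the coordinates other
than $v$ to be $z$. Since $\int p>0$, the new set has measure $\int p^2>0$.

The remaining operation creates an agreement.

\begin{claim}\label{clm:agree}
Suppose that $u\neq v$ and that a condition has no promise from $u$ to $v$.
Given $e$ and $N$, there are $n\geq N$ and a condition with the same promises,
whose boxes are contained in the old ones, with the following property. If
$(R,G)$ is in the box of $u$, $(R',G')$ is in the box of $v$, and
$\Phi_e^{R',G'}(n)\dn<2^{2^n}$, then $G(n)=\Phi_e^{R',G'}(n)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\delta>0$ be the measure of $P$, and let $r$ be the number of promises.
Choose $L$ with $r\eta_L<\delta/3$. For $R\in Q_v$, let
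$c_n(R)=\Phi_e^{R,F_v(R)}(n)$ if this value is defined and less than
$2^{2^n}$, and let $c_n(R)=0$ otherwise. For a tuple in $P$, consider
replacing $F_u(R_u)$ by
\[
 G^n=\Gen\bigl(R_u,(F_u(R_u)\uh n)^\frown c_n(R_v)\bigr).
\]
Only promises of the form $(u,w,i,M)$ can be broken by this replacement, and
in each of them $w\notin\{u,v\}$. The pair $(R_u,G^n)$ is a Borel function of
$(R_u,R_v)$. Hence, for every $n$, the tuples for which
$\Phi_i^{R_u,G^n}(m)\dn=R_w(m)$ for some $m\geq L$ have measure at most
$\eta_L$.

By genericity, we can choose $n\geq\max\{N,|\sigma_u|\}$ so large that,
outside a set of $R_u\in Q_u$ of measure less than $\delta/3$, the string
$F_u(R_u)\uh n$ decides $(i,m)$ over $R_u$ for all $m<L$ and all indices $i$
occurring in promises. For these $R_u$, the replacement does not affect the
relevant computations at arguments below $L$. Thus all promises are still kept
on a subset of $P$ of measure at least $\delta/3$. Fix $c$ such that
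$c_n(R_v)=c$ on a part of this subset of positive measure.

Replace $F_u$ by the map
$F'_u(R)=\Gen\bigl(R,(F_u(R)\uh n)^\frown c\bigr)$. This gives a condition
whose set $P$ meets $\{c_n(R_v)=c\}$ in positive measure. Partition $Q_u$
according to $F'_u(R)\uh(n+1)$. Partition $\{R\in Q_v:c_n(R)=c\}$ according to
the shortest initial segment of $F_v(R)$ that extends $\sigma_v$ and decides
$(e,n)$ over $R$. Shrink, and take the two selected strings as the new
$\sigma_u$ and $\sigma_v$. Now $G(n)=c$ throughout the box of $u$. Throughout
the box of $v$ we have $\Phi_e^{R',G'}(n)\simeq\Phi_e^{R',F_v(R')}(n)$, and
this value is $c$ if it is defined and less than $2^{2^n}$.
\end{proof}

Write $E=\bigcap_jO_j$ with each $O_j$ open. For binary strings $u,v$ of
length $s$, let $\ell(u,v)$ be the largest $k\leq s$ such that every pair
extending $(u,v)$ lies in $\bigcap_{j<k}O_j$. For $s\geq1$, call $(u,v)$
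\emph{active} if $\ell(u,v)>\ell(u\uh(s-1),v\uh(s-1))$. Then $(x,y)\in E$ if
and only if $(x\uh s,y\uh s)$ is active for infinitely many $s$.

At stage $s$ we construct a condition on the set of binary strings of length
$s$. At stage $0$ there are no promises, the only box is $\Bd\times\Bd$, and
its map is $R\mapsto\Gen(R,\varnothing)$. At stage $s\geq1$, perform the
following steps.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Split each old vertex $v$, in turn, into $v0$ and $v1$.
\item For each active pair $(u,v)$ with $u\neq v$, discard all promises from
$u$ to $v$. Then apply Claim~\ref{clm:agree} with $N=s$ for each $e\leq s$.
\item For each inactive pair $(u,v)$ with $u\neq v$ and each $e\leq s$, add a
promise $(u,v,e,M)$.
\item Shrink so that, within each box, the first $s$ values of both
coordinates are constant.
\end{enumerate}
For $x\in2^\N$, the boxes of the strings $x\uh s$ are nested nonempty compact
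sets, and their intersection is a single point $(R_x,G_x)$. Let $A_x$ be a set
Turing equivalent to $R_x\oplus G_x$.

Fix $x\neq y$. Suppose that $(x,y)\in E$ and that
$f=\Phi_e^{R_y,G_y}\in\Bd$. At infinitely many stages $s$, step (2) provides
an $n\geq s$ with $G_x(n)=f(n)$. Hence $G_x$ witnesses (i).

Suppose instead that $(x,y)\notin E$, and fix $e$. At some stage $s$, step (3)
adds a promise $(x\uh s,y\uh s,e,M)$ whose descendants $(x\uh t,y\uh t,e,M)$
are never discarded. For each $t\geq s$, some points in the boxes of $x\uh t$
and $y\uh t$ keep this promise. These points converge to $(R_x,G_x)$ and
$(R_y,G_y)$. Since keeping a promise is a closed property, there is no
$m\geq M$ with $\Phi_e^{R_x,G_x}(m)\dn=R_y(m)$. Hence $R_y$ witnesses (ii).
\end{proof}

We combine this with Parovi\v cenko's theorem~\cite{Par} that every Boolean
algebra of size at most $\aleph_1$ embeds into $\mathcal P(\N)/\mathrm{fin}$.

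\begin{theorem}\label{thm:embedding}
A metric space of size at most $\aleph_1$ embeds isometrically into
$(\mathcal D,H)$ if and only if all its distances lie in $\{0,\frac12,1\}$.
\end{theorem}

\begin{proof}
Necessity is part of Theorem~\ref{thm:monin}. Let $(M,d)$ be a space with
these distances, and for $p\in M$ put
\[
 S_p=\{\{p\}\}\cup\{\{p,q\}:d(p,q)=1\}.
\]
These sets are distinct, and for $p\neq q$ the sets $S_p$ and $S_q$ intersect
exactly when $d(p,q)=1$. Embed the Boolean algebra that they generate into
$\mathcal P(\N)/\mathrm{fin}$. This yields distinct sets $x_p\subseteq\N$ such
that, for $p\neq q$, the set $x_p\cap x_q$ is infinite exactly when
$d(p,q)=1$. Apply Theorem~\ref{thm:gdelta} to
$E=\{(x,y):x\cap y\text{ is infinite}\}$. By Theorem~\ref{thm:monin}, the map
$p\mapsto\deg(A_{x_p})$ preserves distances.
\end{proof}

\begin{corollary}
If ZFC is consistent, then it does not decide whether every
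$\{0,\frac12,1\}$-valued metric space of size at most $2^{\aleph_0}$ embeds
isometrically into $(\mathcal D,H)$.
\end{corollary}

\begin{proof}
Under CH the statement follows from Theorem~\ref{thm:embedding}. Now add
$\aleph_2$ Cohen reals to a model of GCH, so that $2^{\aleph_0}=\aleph_2$.
Kunen~\cite{Kunen} showed that in this extension the set
$\{(\alpha,\beta):\alpha<\beta<\omega_2\}$ is not in the $\sigma$-algebra
generated by the rectangles $I\times J$ with $I,J\subseteq\omega_2$. Consider
distinct points $p_\alpha,q_\alpha$ for $\alpha<\omega_2$. Put
$d(p_\alpha,q_\beta)=1$ when $\alpha<\beta$, and let all other distances
between distinct points be $\frac12$. The relation $H(A,B)=1$ is Borel, and
the preimage of a Borel relation under any map
$(\alpha,\beta)\mapsto(A_\alpha,B_\beta)$ lies in that $\sigma$-algebra. Hence
this space does not embed.
\end{proof}

\section{The diameter of the graph of distance one half}\label{sec:diameter}

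Andrews, Cai, Diamondstone, Jockusch and Lempp~\cite{ACDJL} showed that
$\Gamma_\emptyset(X)=\frac12$ for every random set $X$ of hyperimmune-free
degree. Relativizing their argument, the hyperimmune-free basis construction
of Jockusch and Soare~\cite{JS} produces a neighbor of any given degree. We
carry out two such constructions, relative to $A$ and to $B$, while keeping
the resulting sets mutually random. Neither construction may consult the
oracle of the other. Each therefore replaces the other's current class by a
vote over a cylinder in which that class has large measure.

\begin{theorem}\label{thm:diameter}
For all sets $A$ and $B$, there are sets $X$ and $Y$ such that
\[
 H(A,X)=H(X,Y)=H(Y,B)=\tfrac12.
\]
\end{theorem}

\begin{proof}
Fix a $\Pi^0_1$ class $Q\subseteq2^\N\times2^\N$ of random pairs, of measure
greater than $2/3$. Write $Q_X=\{Y:(X,Y)\in Q\}$, and let $\mu_\tau$ be
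relative measure in the cylinder determined by $\tau$. A condition is a pair
$(P,P')$ such that $P$ is a $\Pi^0_1(A)$ class of $A$-random sets, $P'$ is a
$\Pi^0_1(B)$ class of $B$-random sets, and $Q\cap(P\times P')$ has positive
measure. Any two such classes of measure greater than $2/3$ form a condition.

\begin{claim}\label{clm:vote}
For every condition $(P,P')$ and functional $\Phi$, there is a condition
$(P^*,P')$ with $P^*\subseteq P$ such that $\Phi^X$ is total either for all
$X\in P^*$ or for none. The symmetric statement holds for $P'$.
\end{claim}

\begin{proof}[Proof of the claim}
By Fubini's theorem and the Lebesgue density theorem, there are $X_0\in P$ and
$\tau$ with $\mu_\tau(Q_{X_0}\cap P')>2/3$. Put
\[
 P_1=\{X\in P:\mu_\tau(Q_X)\geq2/3\}.
\]
The displayed inequality is a $\Pi^0_1$ property of $X$, so $P_1$ is a
$\Pi^0_1(A)$ class, and it contains $X_0$. Since $\mu_\tau(P')>2/3$, every
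$X\in P_1$ satisfies $\mu_\tau(Q_X\cap P')>1/3$. If
$\{X\in P_1:\Phi^X(n)\up\}$ is nonempty for some $n$, let $P^*$ be such a
class. Otherwise let $P^*=P_1$. A nonempty $\Pi^0_1(A)$ class of $A$-random
sets has positive measure. Hence $Q\cap(P^*\times P')$ has positive measure.
\end{proof}

Apply Claim~\ref{clm:vote} successively to every functional, on both sides. By
compactness, some pair $(X,Y)\in Q$ belongs to $P\times P'$ for every
condition in the resulting sequence. By van Lambalgen's theorem, each of $X$
and $Y$ is random relative to the other. Thus $H(X,Y)=\frac12$ by
Lemma~\ref{lem:basic}(i) and Theorem~\ref{thm:monin}.

Since $X$ is $A$-random, to prove $H(A,X)=\frac12$ it remains to refute
$X\rhd A$. Suppose that $\Phi^X$ is total. Then $X$ lies in a $\Pi^0_1(A)$
class $P$ on which $\Phi$ is total. By compactness, there is $s\leq_TA$ such
that $\Phi^Z(n)[s(n)]\dn$ for all $Z\in P$ and all $n$. Using $A$, choose
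$f(n)<2^{2^n}$ so that the clopen class
\[
 \{Z\in2^\N:\Phi^Z(n)[s(n)]\dn=f(n)\}
\]
has measure at most $2^{-2^n}$. This is possible because the classes for
different values are disjoint. The chosen classes form a Solovay test relative
to $A$, so $f$ is eventually different from $\Phi^X$. Hence $X\rhd A$ fails.
The same argument gives $H(Y,B)=\frac12$.
\end{proof}

The lower bound of $3$ on the diameter is due to Hirschfeldt, Jockusch and
Schupp~\cite{HJS}. We include a short proof for completeness.

\begin{proposition}
There is no set $X$ with $H(\emptyset,X)\leq\frac12$ and
$H(X,\emptyset')\leq\frac12$. Consequently, the graph of distance $\frac12$ on
$\mathcal D$ has diameter exactly $3$.
\end{proposition}

\begin{proof}
Suppose that $H(\emptyset,X)\leq\frac12$. By Lemma~\ref{lem:matching} with
$A=\emptyset$, every $X$-recursive function has a recursive bound. Let $(P_n)$
be an effective list of the $\Pi^0_1$ subclasses of $\Bd$ in which each class
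occurs infinitely often. There is $g\leq_T\emptyset'$ such that, whenever
$P_n$ is nonempty, some member of $P_n$ takes the value $g(n)$ at $n$. Fix a
recursive approximation $g_s\to g$.

Suppose that an $X$-recursive $f\in\Bd$ differs from $g$ at every $m\geq N$.
For each $n$, the oracle $X$ can find $s\geq n$ such that $f$ differs from
$g_s$ throughout $[N,n]$. Let $t(n)$ be a recursive bound on this stage. The
$\Pi^0_1$ class
\[
 \{f'\in\Bd:(\forall n)(\exists s\in[n,t(n)])(\forall m\in[N,n])\
 f'(m)\neq g_s(m)\}
\]
contains $f$, and all its members differ from $g$ at every $m\geq N$. But it
equals $P_n$ for some $n\geq N$, contrary to the choice of $g$. Thus
$\emptyset'\rhd X$, and $H(X,\emptyset')=1$. The last assertion now follows
from Theorem~\ref{thm:diameter}.
\end{proof}

\end{document}
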